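\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{definition*}{Definition}
\newtheorem*{remark*}{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathbb V}
\newcommand{\IS}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{\textsc{On the first Betti number of closed Lorentzian manifolds with special holonomy}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $\M$ be a closed Lorentzian manifold with a parallel light-like line bundle that is spanned by a geodesic vector field $V$. We prove that the first Betti number of $\M$ is positive. The field $V$ need not be parallel, and nothing is assumed about the curvature or about the leaves of the foliation $V^\perp$. More precisely, either this foliation has no holonomy and $\M$ fibres over the circle, or it is transversely affine with a non-zero class in $H^1(\M,\R)$. In particular, no closed timelike curve is null-homotopic. We also show that the Bochner-type upper bound for the first Betti number does not extend to general holonomy: there are closed, geodesically complete, Ricci-flat Lorentzian $5$-manifolds with arbitrarily large first Betti number.
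\end{abstract}

\section{Introduction}

Let $(\M,g)$ be a closed\footnote{Manifolds are smooth and connected, and \emph{closed} means compact without boundary.} Lorentzian manifold of dimension $n+2\ge3$ with \emph{special holonomy}, by which we mean that it carries a parallel light-like line bundle $\V$. After passing to a double cover, $\V$ is spanned by a nowhere vanishing light-like vector field $V$, and this field is \emph{recurrent}:
$$
\nabla V=\theta\otimes V\qquad\text{for some }\theta\in\Omega^1(\M).
$$
The one-form $\omega:=g(V,\cdot)$ satisfies $d\omega=\theta\wedge\omega$. Hence $\V^\perp=\ker\omega$ is tangent to a transversely oriented codimension one foliation $\F$. A basic problem of global holonomy theory is to decide what such a metric implies for the topology of $\M$.

K.~L\"arz \cite{La} proved that $1\le b_1(\M)\le n+2$ if $\theta$ vanishes on $\V^\perp$, the leaves are compact and the Ricci curvature is non-negative along them. D.~Schliebner \cite{Sch} described the case $b_1(\M)=n+2$ for parallel $V$. In these papers the form $\omega$ is closed, and this is the reason for the lower bound. It is also closed in the later work on completeness and dynamics \cite{LS,MZ} and on fundamental groups in dimension four \cite{HK}.

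For a recurrent field this source of cohomology is lost. The equation $d\omega=\theta\wedge\omega$ is only the Frobenius condition, and codimension one foliations exist on many simply connected manifolds. If $g$ is real analytic, then $\pi_1(\M)$ is infinite by Haefliger's theorem \cite{Ha}. In dimension three, totally geodesic light-like foliations were studied by A.~Zeghib \cite{Ze}. For smooth metrics in higher dimensions we know of no result that excludes even simply connected manifolds. The purpose of this paper is to recover the lower bound for the following class.

\begin{definition*}
A recurrent light-like vector field $V$ is called {\rm geodesic} if $\nabla_VV=0$, that is, if $\theta(V)=0$.
\end{definition*}

\noindent This is the normalisation in the definition of Kundt spacetimes, cf.\ \cite{BMZ}, and locally it can always be achieved. Since $\dv V=\theta(V)$, it can be achieved globally if and only if the flow of some nowhere vanishing section of $\V$ preserves a smooth volume. This is the case, for instance, if $\V$ is tangent to the fibres of a circle bundle.

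\begin{maintheorem}
Let $(\M,g)$ be a closed Lorentzian manifold with a geodesic recurrent light-like vector field $V$. Then $b_1(\M)\ge1$. More precisely, exactly one of the following holds.
\begin{itemize}
\item[(i)] All leaves of $\F$ have trivial holonomy, and $\M$ fibres over the circle.
\item[(ii)] Some leaf of $\F$ has non-trivial holonomy, and there is a smooth function $s$ such that $\vartheta:=\theta+s\omega$ is closed but not exact. The foliation $\F$ is transversely affine, and the parallel transport along the flow lines of $V$ is uniformly bounded.
\end{itemize}
In both cases no closed transversal of $\F$, and hence no closed timelike curve, is null-homotopic.
\end{maintheorem}

\noindent In particular, a closed manifold with finite fundamental group admits no such structure. Section \ref{SecEx} shows that the manifolds in (ii) need not fibre over the circle. It also shows that neither of the words ``geodesic'' and ``recurrent'' can be removed from the theorem.

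\begin{remark*}
The alternative (i)--(ii) is false for non-geodesic $V$, but we know of no counterexample to the inequality $b_1(\M)\ge1$. Whether it holds for every recurrent light-like vector field is not decided here.
\end{remark*}

The upper bound of L\"arz is modelled on Bochner's theorem. Our second result shows that no such bound holds for general holonomy, even for complete vacuum metrics.

\begin{theoremB}
Let $d\ge2$ be even and let $S$ be the closed oriented surface of genus $2d+1$. Then $S\times\T^3$, whose first Betti number is $4d+5$, carries a geodesically complete Ricci-flat Lorentzian metric.
\end{theoremB}

The form $\vartheta$ in the Main Theorem is the time average of $\theta$ under the flow of $V$. We first show that this flow has bounded shear wherever the holonomy of $\F$ contracts (Proposition \ref{PropShear}). On that set the average exists and is closed (Proposition \ref{PropClosed}). A flux identity then shows that the set has no boundary (Proposition \ref{PropCollar}).

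Some of the tools have well-known ancestors. The ribbons of Section \ref{SubRibbon} are a variant of those used for compact horizons in \cite{MI,GM}. The idea of obtaining a transverse structure from contraction goes back to the theory of Anosov flows, see \cite{Gh}, and Lemma \ref{LemRho} uses the distortion estimate of Denjoy and Schwartz. The model for case (ii) is the flow on hyperbolic torus bundles studied by Carri\`ere \cite{Ca}.

\section{Preliminaries}

Until the end of Section \ref{SecProof}, $(\M,g,V)$ is as in the Main Theorem. The letter $C$ denotes positive constants which may change from line to line.

\subsection{Screen distributions and the flow of $V$}

Choose a vector field $Z$ with $g(Z,Z)=0$ and $g(V,Z)=1$. Put $\alpha:=g(Z,\cdot)$ and $\IS:=\{V,Z\}^\perp$. The screen distribution $\IS$ is isometric to the screen bundle $\Sigma:=\V^\perp/\V$, which inherits a metric connection from $\nabla$. Norms and lengths refer to the Riemannian metric $g|_{\IS}+\omega^2+\alpha^2$, and measures refer to the volume of $g$. We have
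\begin{equation}\label{E-Z}
\nabla Z=-\theta\otimes Z+B
\end{equation}
with an $\IS$-valued one-form $B$. Fix $C_0\ge1$ with $|\theta|,|B|\le C_0$.

Let $\varphi_t$ be the flow of $V$, and let $P_t$ be the parallel transport along its flow lines. Then $P_tV=V$, so that
$$
P_t^{-1}\big(Z(\varphi_tx)\big)=Z+\beta_t-\tfrac12|\beta_t|^2V
$$
for a unique $\beta_t(x)\in\IS_x$. We call $\beta_t$ the \emph{shear} of the flow. The norm of $P_t$ is at most $C(1+|\beta_t|)^2$, and the norm of the map induced on $T\M/\V$ is at most $C(1+|\beta_t|)$.

\begin{lemma}\label{LemFlow}
\begin{itemize}
\item[(i)] The curvature tensor satisfies $R(V,Y)=0$ for all $Y\in\V^\perp$.
\item[(ii)] The flow preserves $\omega$ and the volume, and $\varphi_t^*\theta=\theta+c_t\omega$ for functions $c_t$ with $c_{t+t'}=c_t+c_{t'}\circ\varphi_t$.
\item[(iii)] We have $d\varphi_t=P_t$ modulo $\V$, and $\alpha_t:=\varphi_t^*\alpha$ is given by
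\begin{equation}\label{E-alpha}
\alpha_t=\alpha+g(\beta_t,\cdot)-\tfrac12|\beta_t|^2\omega+t\theta+\Big(\int_0^tc_{t'}\,dt'\Big)\omega .
\end{equation}
\item[(iv)] If $\gamma$ is a $k$-form with $\iota_V\gamma=0$, then $|\varphi_t^*\gamma|\le C(1+|\beta_t|)^k$. In particular $|c_t|\le C(1+|\beta_t|)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $R(X,X')V\in\V$, we have $g(R(V,Y)X,X')=g(R(X,X')V,Y)=0$.

(ii) We have $\mathcal L_V\omega=\iota_V(\theta\wedge\omega)=0$ and $\dv V=\theta(V)=0$. From $d\theta\wedge\omega=0$ we see that $d\theta$ vanishes on the leaves. So $\mathcal L_V\theta=\iota_Vd\theta$ is a multiple of $\omega$.

(iii) The field $J(t)=d\varphi_t(X)$ satisfies $\nabla_tJ=\nabla_JV=\theta(J)V$. Hence
$$
d\varphi_t(X)=P_t\Big(X+\int_0^t(\varphi_{t'}^*\theta)(X)\,dt'\cdot V\Big).
$$
Taking the scalar product with $Z$ gives \eqref{E-alpha}. Part (iv) follows from (iii).
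\end{proof}

\subsection{Horizontal paths and ribbons}\label{SubRibbon}

A piecewise smooth path $p(r)$, $r\ge0$, is called \emph{horizontal} if $p'\in\IS$ and $|p'|\le1$. Such a path stays in one leaf. We put
$$
f_p(r):=\int_0^r\theta(p'),\qquad\text{so that}\qquad|f_p'|\le C_0 .
$$
Let $\widehat\M$ be the compact bundle of orthonormal frames of $\Sigma$. Given $e\in\widehat\M$, the \emph{control} of a horizontal path starting at the base point of $e$ is the function $\xi(r)\in\R^n$ formed by the components of $p'(r)$ in the parallel transport of $e$. Conversely, every piecewise smooth $\xi$ with $|\xi|\le1$ is the control of a unique horizontal path, which depends continuously on $e$. Indeed, the parallel frame solves an ordinary differential equation on $\widehat\M$.

\begin{lemma}\label{LemRibbon}
Let $p$ be a horizontal path starting at $x$, let $f=f_p$, and let $t\in\R$. There is a unique function $\sigma(r)$ with $\sigma(0)=t$ such that $p_t(r):=\varphi_{\sigma(r)}(p(r))$ is horizontal. We have $f_{p_t}=f$, and the control of $p_t$ with respect to $P_te$ equals the control of $p$ with respect to $e$. Put
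$$
T(r):=e^{f(r)}\sigma(r),\qquad \mathbf b(r):=e^{f(r)}\beta_{\sigma(r)}(p(r)),
$$
and regard $\mathbf b$ as a section of $\Sigma$ along $p$. Then $T>0$ if $t>0$, and
\begin{equation}\label{E-ribbon}
T'=-g(\mathbf b,p'),\qquad|\nabla_r\mathbf b|\le2C_0e^{f}.
\end{equation}
\end{lemma}

\begin{proof}
Consider the ribbon $\Gamma(r,t):=\varphi_t(p(r))$. By Lemma \ref{LemFlow}(i) the connection $\Gamma^*\nabla$ is flat, so we may regard all vectors along $\Gamma$ as elements of $T_x\M$. By Lemma \ref{LemFlow}(iii), the class of $\partial_r\Gamma$ in $\Sigma_x$ does not depend on $t$. By Lemma \ref{LemFlow}(ii) we have $\Gamma^*\theta=df$. Therefore
$$
V=e^fV_x,\qquad Z=e^{-f}\big(Z_x+b-\tfrac12|b|^2V_x\big)
$$
for a function $b(r,t)\in\IS_x$. Modulo $\V$, equation \eqref{E-Z} and the definition of $\beta_t$ become
\begin{equation}\label{E-b}
db=e^f\,\Gamma^*B,\qquad e^{f(r)}\beta_t(p(r))=b(r,t)-b(r,0).
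\end{equation}
In particular $|\beta_t|\le C_0|t|$.

By \eqref{E-alpha}, the path $p_t$ is horizontal if and only if
$$
\sigma'=-\alpha_\sigma(p')=-g(\beta_\sigma,p')-\sigma f'.
$$
The right-hand side grows at most linearly in $\sigma$, so solutions exist for all $r$. They cannot cross the solution $\sigma\equiv0$, and the equation is equivalent to $T'=-g(\mathbf b,p')$. The assertions about $f_{p_t}$ and the control follow from the first paragraph. Finally, \eqref{E-b} gives $\mathbf b(r)=b(r,\sigma(r))-b(r,0)$, and so $\nabla_r\mathbf b=e^f(B(p_t')-B(p'))$.
\end{proof}

In the same way, any path $q$ in a leaf with $|q'|\le1$ can be pushed along the flow to a horizontal path $p$ with $p(0)=q(0)$ and $f_p(r)=\int_0^r\theta(q')$.

\subsection{Codimension one foliations}

Let $\tau(u)$, $|u|<\varepsilon$, be an integral curve of $Z$, and let $c$ be a loop in a leaf, based at $\tau(0)$. For small $|u|$, the loop lifts to leafwise paths $c_u$ of bounded length from $\tau(u)$ to $\tau(h(u))$. The map $h$ is the \emph{holonomy} of $c$. From $d\omega=\theta\wedge\omega$ and $\omega(\tau')=1$ we obtain
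\begin{equation}\label{E-hol}
h'(u)=\exp\int_{c_u}\theta .
\end{equation}
The loop is \emph{hyperbolic} if $h'(0)\ne1$. Thus a leaf contains no hyperbolic loop if and only if the restriction of $\theta$ to it is exact.

We use the following classical facts on smooth, transversely oriented codimension one foliations of closed manifolds, see \cite{CC}. A set is \emph{saturated} if it is a union of leaves.
\begin{itemize}
\item[(F1)] Every non-empty closed saturated set contains a minimal one. A minimal set is the whole manifold, a compact leaf, or exceptional. An exceptional minimal set contains a hyperbolic loop \cite{Sa}.
\item[(F2)] If all leaves have trivial holonomy, then the manifold fibres over the circle \cite{Sa,Ti}.
\item[(F3)] If some closed transversal is null-homotopic, then some leaf has non-trivial holonomy \cite{Ha}.
\item[(F4)] Let $L$ be a compact leaf through $\tau(0)$, and let $h_1,\dots,h_m$ be the holonomies of generators of $\pi_1(L)$. If $|u|$ is small and $h_i(u)=u$ for all $i$, then the leaf through $\tau(u)$ is compact and close to $L$.
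\end{itemize}

\section{Main Results}

The following estimate expresses that the lifts $p_t$ of a horizontal path cannot cross.

\begin{lemma}\label{LemSub}
For every $\eta>0$ there is a constant $C_\eta$ such that $|\beta_t|\le\eta t+C_\eta$ on $\M$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Let $t>0$ and $\beta_t(x)\neq0$. Let $p$ be the horizontal path from $x$ with constant control and $p'(0)=\beta_t(x)/|\beta_t(x)|$. By \eqref{E-ribbon},
$$
0<T(r)\le t-r|\beta_t(x)|+2C_0r^2e^{C_0r}.
$$
Now take $r=1/\eta$.
\end{proof}

We measure the contraction of the holonomy of $\F$ by
$$
\rho(x):=\inf_p\int_0^\infty e^{f_p(r)}\,dr\in(0,\infty],
$$
where $p$ runs through the horizontal paths starting at $x$. Let $U\subset\M$ be the open set of points that have a neighbourhood on which $\rho$ is bounded.

\begin{lemma}\label{LemRho}
\begin{itemize}
\item[(i)] The function $\rho$ is invariant under the flow. If $x$ and $x'$ are joined by a leafwise path of length $\ell$, then $\rho(x)\le e^{C_0\ell}(\ell+\rho(x'))$. The set $U$ is saturated.
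\item[(ii)] A leaf containing a hyperbolic loop lies in $U$. On a compact leaf without hyperbolic loops, $\rho=\infty$.
\item[(iii)] Let $h$ be the holonomy of a loop based at $\tau(0)$, and let $|u|$ be small. If $h(u)\ne u$, then $\tau(u)\in U$. If $0<h(u)<u$, then
$$
\rho\circ\tau\le\frac{Cu}{u-h(u)}\quad\text{on }[h(u),u],
$$
where $C$ does not depend on $u$.
\end{itemize}
\end{lemma}

\begin{proof}
Invariance follows from $f_{p_t}=f_p$. By the observation after Lemma \ref{LemRibbon}, any leafwise path of speed at most one may be used to bound $\rho$ from above. This gives the rest of (i).

Let $h$ be the holonomy of a loop $c$, and suppose that all iterates $h^j(w)$, $j\ge0$, stay close to $0$. Concatenating the paths $c_{h^j(w)}$ and using \eqref{E-hol}, we obtain
\begin{equation}\label{E-sum}
\rho(\tau(w))\le C\sum_{j\ge0}(h^j)'(w).
\end{equation}
If $h'(0)<1$, this sum is bounded near $w=0$. On a compact leaf on which $\theta$ is exact, all $f_p$ are bounded. This proves (ii).

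Now let $0<h(u)<u$ and $I=[h(u),u]$. The intervals $h^j(I)\subset[0,u]$ have disjoint interiors, and $\log h'$ is Lipschitz. So the oscillation of $\log(h^j)'$ on $I$ is at most $C\sum_i|h^i(I)|\le Cu$. Hence $(h^j)'\le C|h^j(I)|/|I|$ on $I$, and \eqref{E-sum} gives the asserted bound. Applying it with a slightly larger $u$ shows that $\tau(u)\in U$. The other signs of $u$ and of $h(u)-u$ are treated in the same way, with $h^{-1}$ in place of $h$ where necessary.
\end{proof}

The first key step is that contraction bounds the shear for all times.

\begin{proposition}\label{PropShear}
For almost every $x\in\M$ we have $|\beta_t(x)|\le2C_0\,\rho(x)$ for all $t\ge0$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} The flow $P_t$ on $\widehat\M$ preserves the product of the volume with the Haar measure of the fibres. By Birkhoff's theorem, for almost every frame $e_0$ the time averages along its orbit converge to an invariant probability measure $m$, which is carried by the orbit closure $K$ of $e_0$. Moreover $e_0\in\operatorname{supp}m$ for almost every $e_0$. This holds because the time average of a continuous function $\chi\ge0$ is positive almost everywhere on $\{\chi>0\}$, and $\widehat\M$ has a countable base.

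Fix such a frame $e_0$ over a point $x$. Let $p$ be a horizontal path from $x$ with $J:=\int_0^\infty e^{f_p}<\infty$. It suffices to show that $|\beta_t(x)|\le2C_0J$ for $t>0$.

\textbf{Step 2.} Let $\xi$ be the control of $p$ with respect to $e_0$. For $e\in K$ let $p^e$ be the path with control $\xi$ with respect to $e$. The function $f_{p^e}(r)$ is continuous in $e$, and it is invariant under $P_t$ by Lemma \ref{LemRibbon}. Hence $f_{p^e}=f_p=:f$ for all $e\in K$. Since $f$ is Lipschitz and $J<\infty$, we have $e^{f(r)}\to0$ as $r\to\infty$.

Let $T_r(e,t)$ and $\mathbf b_r(e,t)$ be the values at $r$ of the quantities of Lemma \ref{LemRibbon} for $p^e$ and $t>0$. Lemma \ref{LemSub} gives
\begin{equation}\label{E-bT}
|\mathbf b_r(e,t)|\le\eta\,T_r(e,t)+C_\eta e^{f(r)}.
\end{equation}

\textbf{Step 3.} Fix $r$. By \eqref{E-ribbon}, \eqref{E-bT} and Gronwall's inequality,
$$
|T_r(e,t)-t|\le(e^{\eta r}-1)\,t+C(\eta,r)
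$$
for every $\eta>0$. Hence $T_r(e,t)/t\to1$ as $t\to\infty$, uniformly on $K$. The lift of $p^e$ at time $t$ is $p^{P_te}$, so that
$$
T_r(e,t+t')=T_r(e,t)+T_r(P_te,t').
$$
Since $m$ is invariant, it follows that
$$
\int_KT_r(e,t)\,dm(e)=\lim_{k\to\infty}\frac1k\int_KT_r(e,kt)\,dm(e)=t .
$$

\textbf{Step 4.} Fix $t>0$. As $T_r>0$, Fatou's lemma gives $\liminf_{j\to\infty}T_j(e,t)<\infty$ for $m$-almost every $e$. For such $e$ we have $\liminf_j|\mathbf b_j(e,t)|=0$ by \eqref{E-bT}, since $\eta$ is arbitrary. The inequality in \eqref{E-ribbon} now yields $|\mathbf b_0(e,t)|\le2C_0J$. But $\mathbf b_0(e,t)$ is the value of $\beta_t$ at the base point of $e$. By continuity the bound holds on all of $\operatorname{supp}m$, and thus at $e_0$.
\end{proof}

\begin{proposition}\label{PropClosed}
There is a measurable function $s$ on $U$ such that
\begin{itemize}
\item[(i)] $|s|\le C(1+\rho)$ almost everywhere;
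\item[(ii)] $\int_Es=0$ for every compact flow-invariant set $E\subset U$;
\item[(iii)] the form $\vartheta:=\theta+s\omega$ is closed on $U$ in the sense of distributions.
\end{itemize}
\end{proposition}

\begin{proof}
By Proposition \ref{PropShear} and Lemma \ref{LemFlow}(iv), we have $|c_t|\le C(1+\rho)$ for all $t\ge0$, almost everywhere on $U$. Put $s_0:=\limsup_{t\to\infty}c_t$. The cocycle identity gives $c_t=s_0-s_0\circ\varphi_t$.

Let $O$ be a relatively compact open subset of $U$. Then $\rho$ is bounded on the invariant open set $\bigcup_t\varphi_t(O)$, so $s_0$ is essentially bounded there. By Birkhoff's theorem, the limit
$$
s:=\lim_{R\to\infty}\frac1R\int_0^Rc_t\,dt
$$
exists almost everywhere on $U$, and it satisfies (i). Since $\int_Ec_t=0$ for all $t$, dominated convergence gives (ii).

It remains to prove (iii). All limits and bounds below hold almost everywhere on $O$. By \eqref{E-alpha}, $\alpha_t/t\to\vartheta$ as $t\to\infty$, and $|\alpha_t|\le C(1+t)$. Write
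$$
d\alpha=\alpha\wedge\kappa+\gamma,\qquad\kappa:=\iota_Vd\alpha=\mathcal L_V\alpha .
$$
Then $\iota_V\kappa=0$ and $\iota_V\gamma=0$. By Lemma \ref{LemFlow}(iv), the forms $\dot\alpha_t=\varphi_t^*\kappa$ and $\varphi_t^*\gamma$ are bounded, uniformly in $t\ge0$. We have
\begin{equation}\label{E-d}
d\Big(\frac1{R^2}\int_0^R\alpha_t\,dt\Big)=\frac1{R^2}\int_0^R\big(\alpha_t\wedge\dot\alpha_t+\varphi_t^*\gamma\big)\,dt .
\end{equation}
The left-hand side tends to $\frac12d\vartheta$ as a distribution. The right-hand side is bounded for $R\ge1$. Since $\alpha_t=t\vartheta+o(t)$, it has the same pointwise limit as
$$
\vartheta\wedge\frac1{R^2}\int_0^Rt\,\dot\alpha_t\,dt=\vartheta\wedge\Big(\frac{\alpha_R}R-\frac1{R^2}\int_0^R\alpha_t\,dt\Big).
$$
This limit is $\vartheta\wedge\frac12\vartheta=0$. Hence $d\vartheta=0$ by dominated convergence.
\end{proof}

Let us describe $\vartheta$ locally. In a foliated chart we have $\omega=e^\psi du$, and $\theta-d\psi$ is a smooth multiple of $du$. On the part of the chart that lies in $U$, the form $\vartheta-d\psi$ is a closed, locally bounded multiple of $du$. Therefore
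\begin{equation}\label{E-chart}
\vartheta=d\psi-k(u)\,du
\end{equation}
with a locally bounded function $k$. Choose a function $A(u)$ of class $C^{1,1}$ with $A'>0$ and $A''=kA'$. Then
$$
\vartheta=dF\qquad\text{and}\qquad e^{-F}\omega=dA,\qquad\text{where }F=\psi-\log A'(u).
$$
The function $F$ is locally Lipschitz, and $dF=\theta$ along every leaf. As $F$ is unique up to an additive constant, $A$ is unique up to affine maps. So the functions $A$ define a transverse affine structure on $U$.

The second key step shows that this structure cannot end at a compact leaf.

\begin{proposition}\label{PropCollar}
Let $L$ be a compact leaf without hyperbolic loops, and let $L\times[0,\varepsilon)$ be a collar of $L=L\times\{0\}$. Then $N:=L\times(0,\varepsilon)$ is not contained in $U$.
\end{proposition}

\begin{proof}
Suppose that $N\subset U$. Replacing $V$ by $-V$ if necessary, we may assume that $Z$ points into $N$. Let $\tau$ be an integral curve of $Z$ with $\tau(0)\in L$, and choose a foliated chart around $\tau(0)$ whose transverse coordinate restricts to the parameter $u$ of $\tau$. Then $\psi\circ\tau=0$. By \eqref{E-chart}, Proposition \ref{PropClosed}(i) and Lemma \ref{LemRho}(i), we have $|k|\le C(1+\rho\circ\tau)$ for almost all small $u>0$. Let $h$ be the holonomy of a loop $c$ in $L$. Lemma \ref{LemRho}(iii) shows that
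\begin{equation}\label{E-k}
\int_{h(u)}^u|k|\le Cu\qquad\text{whenever $u$ is small and }0<h(u)<u .
\end{equation}

\textbf{Step 1: $\vartheta$ is exact on $N$.} Close the path $c_u$ by a segment of $\tau$. The resulting loop is freely homotopic in $N$ to $c\times\{\varepsilon/2\}$. By \eqref{E-hol} and \eqref{E-chart}, the period of $\vartheta$ along it is
$$
\log h'(u)-\int_{h(u)}^uk .
$$
This number does not depend on $u$. It tends to $0$ as $u\to0$, by $h'(0)=1$ and by \eqref{E-k} applied to $h$ or to $h^{-1}$. So all periods vanish, and $\vartheta=dF$ with a locally Lipschitz function $F$ on $N$. Since $\theta(V)=0$, the function $F$ is constant along the flow lines in $N$.

\textbf{Step 2: $F$ tends to $-\infty$ at $L$.} The form $e^{-F}\omega$ is closed on $N$. Let $A$ be a primitive of $e^{-F\circ\tau}$. Then the holonomy $h$ of every loop in $L$ satisfies $A\circ h=A+a_h$ for small $u>0$, with a constant $a_h$.

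Suppose that $a_h=0$ for all loops. Then (F4) gives a compact leaf in $N$. On this leaf $\theta=dF$, so $\rho=\infty$ there, contrary to $N\subset U$. Hence $a_h<0$ for some $h$, and then $h(u)<u$ for all small $u>0$. By \eqref{E-k}, the oscillation of $\log A'$ on $[h(u),u]$ is bounded. Therefore
$$
e^{-F(\tau(u))}=A'(u)\ge\frac{|a_h|}{C\,(u-h(u))}\longrightarrow\infty\qquad(u\to0).
$$
Every point of $N$ close to $L$ is joined to a point $\tau(u)$, with $u>0$ small, by a leafwise path in $N$ of bounded length. Thus $F\to-\infty$ uniformly at $L$.

\textbf{Step 3: the flux of $Z$.} The field $Z$ is transverse to $L$, so the absolute value $\Phi$ of its flux through $L$ is positive. Choose $\varepsilon'<\varepsilon$ so small that $N':=L\times(0,\varepsilon')$ satisfies $\int_{N'}|\dv Z|\le\Phi/2$. Choose $a_0$ smaller than the minimum of $F$ on $L\times\{\varepsilon'\}$. For $a<a_0$ the set
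$$
E_a:=\{x\in N'\mid a\le F(x)\le a_0\}
$$
is compact by Step 2, and it is invariant under the flow by Step 1. The Lipschitz function
$$
\chi_a:=\min\{\max\{F,a\},a_0\}-a_0
$$
on $N'$ equals $a-a_0$ near $L$, vanishes near $L\times\{\varepsilon'\}$, and satisfies $|\chi_a|\le a_0-a$. By the divergence theorem,
$$
\Big|\int_{N'}Z\chi_a\Big|\ge(a_0-a)\Phi-\int_{N'}|\chi_a\dv Z|\ge\tfrac12(a_0-a)\Phi .
$$
On the other hand, $Z\chi_a$ equals $\vartheta(Z)=\theta(Z)+s$ almost everywhere on $E_a$, and it vanishes almost everywhere outside $E_a$. By Proposition \ref{PropClosed}(ii),
$$
\Big|\int_{N'}Z\chi_a\Big|=\Big|\int_{E_a}\theta(Z)\Big|\le C_0\vol(\M).
$$
Letting $a\to-\infty$ gives a contradiction.
\end{proof}

\section{Proof of the Main Theorem}\label{SecProof}

If all leaves have trivial holonomy, then $\M$ fibres over the circle by (F2). Hence $b_1(\M)\ge1$, and no closed transversal is null-homotopic by (F3). From now on we assume that some leaf has non-trivial holonomy. Then $U\ne\emptyset$ by Lemma \ref{LemRho}(iii).

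We claim that $U=\M$. Otherwise the boundary $\partial U$ is a non-empty closed saturated set disjoint from $U$, and it contains a minimal set. This minimal set is not $\M$. It contains no hyperbolic loop by Lemma \ref{LemRho}(ii), so by (F1) it is a compact leaf $L'$. Let $\tau$ be an integral curve of $Z$ with $\tau(0)\in L'$. By Lemma \ref{LemRho}(iii) and (F4), every point $\tau(u)\notin U$ with $|u|$ small lies on a compact leaf. Since $L'\subset\partial U$, there are arbitrarily small $u_*\neq0$ with $\tau(u_*)\in U$. Fix one, say with $u_*>0$, and put
$$
u_0:=\max\{u\in[0,u_*]\mid\tau(u)\notin U\}.
$$
The leaf $L$ through $\tau(u_0)$ is compact. It is disjoint from $U$, so it contains no hyperbolic loop. Every point on the positive side of $L$ and close to $L$ lies on a leaf that meets $\tau((u_0,u_*])\subset U$. As $U$ is saturated, it contains an open collar of $L$. This contradicts Proposition \ref{PropCollar}, and the claim follows.

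Thus $\rho$ is bounded on $\M$. By Proposition \ref{PropShear} and continuity, $\beta_t$ is bounded for $t\ge0$. So $P_t$ is bounded for $t\ge 0$, and for $t\le0$ as well, since $P_t$ preserves $g$. Proposition \ref{PropClosed} provides a bounded closed form $\vartheta=\theta+s\omega$ on $\M$, together with a transverse affine structure of class $C^{1,1}$.

Next, every minimal set contains a hyperbolic loop. For exceptional minimal sets this is (F1), and for compact leaves it follows from Lemma \ref{LemRho}(ii). If $\M$ itself is minimal, take a loop with non-trivial holonomy. In the coordinate $A$ this holonomy is a non-trivial affine map with a fixed point, so the loop is hyperbolic.

Let $h$ be the holonomy of a hyperbolic loop, with $\lambda:=h'(0)<1$, and normalise $A(0)=0$. Then $A\circ h=\lambda A$. By Sternberg's theorem \cite{St} there is also a smooth coordinate $A_0$ with $A_0\circ h=\lambda A_0$. The $C^1$ germ $A\circ A_0^{-1}$ commutes with multiplication by $\lambda$, so it is linear. Hence $A$ and $\vartheta$ are smooth near the base point of the loop. The set of points near which $\vartheta$ is smooth is open and saturated, and it meets every minimal set. By (F1) it is all of $\M$.

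The period of $\vartheta$ along a hyperbolic loop is $\log h'(0)\neq0$, by \eqref{E-hol}. So $\vartheta$ is not exact, and $b_1(\M)\ge1$. On the universal cover we have $\vartheta=dF$ and $e^{-F}\omega=dA$ with globally defined functions $F$ and $A$. The function $A$ is strictly monotone along transversals, so no closed transversal of $\F$ is null-homotopic. Finally, timelike curves are transverse to $\F$, because $\V^\perp$ contains no timelike vector. \hfill$\Box$

\section{Examples and proof of Theorem B}\label{SecEx}

\begin{example}
Let $(N,g_N)$ be a closed Riemannian manifold with an infinite cyclic cover $\widetilde N$, whose deck group is generated by $\delta$. Let $Q\in\mathrm{SL}_2(\Z)$ have eigenvalues $\lambda>1$ and $\lambda^{-1}$. Choose linear coordinates $(u,v)$ on $\R^2$ in which $Q(u,v)=(\lambda u,\lambda^{-1}v)$. The metric $g_N+2\,du\,dv$ descends to
$$
\M:=(\widetilde N\times\T^2)/\langle(\delta,Q)\rangle .
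$$
Choose $\psi\in C^\infty(\widetilde N)$ with $\psi\circ\delta=\psi-\log\lambda$. Then $V:=e^\psi\partial_v$ descends to a geodesic recurrent field with $\theta=d\psi$. The leaf through $\widetilde N\times\{0\}$ contains a hyperbolic loop, so we are in case (ii).

Since $Q-1$ is invertible over $\mathbb Q$, every homomorphism $\pi_1(\M)\to\Z$ factors through $\pi_1(N)$. Hence $b_1(\M)=b_1(N)$, and the value $b_1(\M)=1$ occurs in every dimension. If $N$ is an oriented surface of genus at least two, then the kernel of every non-trivial such homomorphism is infinitely generated. In that case $\M$ does not fibre over the circle.
\end{example}

\begin{example}
Both hypotheses on $V$ are needed.

Every oriented foliation of $\T^2$ is light-like for some Lorentzian metric, and light-like line fields on Lorentzian surfaces are parallel. Take a foliation with a closed leaf whose holonomy is trivial on one side only, and form the product with a closed Riemannian manifold. This gives a recurrent field for which neither (i) nor (ii) holds.

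On $S^3\times S^3$, let $\omega$ define the Reeb foliation of the first factor. Let $V$ and $\alpha$ be the Hopf field and its connection form on the second factor. Let $g_0$ be the sum of a positive semi-definite tensor on the first factor that has rank two and is definite on $\ker\omega$, and of the pull-back of a metric on $S^2$ to the second factor. For $g=2\,\omega\,\alpha+g_0$ the field $V$ is light-like and Killing, hence geodesic, and $V^\perp=\ker\omega$ is integrable and totally geodesic. Here the manifold is simply connected.
\end{example}

\begin{proof}[Proof of Theorem B]
We use the reduction of the vacuum equations to harmonic maps, cf.\ \cite{Ma}. The construction is a version of the cosmic string solutions of \cite{CG,GSVY} in which the energy of the map enters with the opposite sign.

Let $(S,g_S)$ be a Riemannian surface, and let $G$ be a map from $S$ to the symmetric $3\times3$ matrices with constant non-zero determinant. The metric $g=g_S+G_{ij}\,dx^idx^j$ on $S\times\T^3$ has vanishing mixed Ricci components. Its other components are
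$$
\Ric_{ab}=\Ric^{S}_{ab}-\tfrac14\tr(G^{-1}\partial_aG\,G^{-1}\partial_bG),\qquad
\Ric^i{}_j=-\tfrac12\nabla^a(G^{-1}\partial_aG)^i{}_j ,
$$
where $a,b$ refer to $S$. For a map $\nu:S\to S^2\subset\R^3$ put $G:=1-2\nu\nu^T$. Then $g$ is Lorentzian, $G^{-1}=G$, and
$$
G^{-1}dG=2\,(\nu\,d\nu^T-d\nu\,\nu^T).
$$
Hence $g$ is Ricci-flat if and only if $\nu$ is harmonic and $\Ric^S=-2\,\nu^*g_{S^2}$.

Give $S$ the structure of a hyperelliptic curve of genus $2d+1$. Let $\nu$ be the hyperelliptic double cover followed by $z\mapsto z^{d/2}$. This map is holomorphic of degree $d$, so it is harmonic and weakly conformal for every conformal metric $g_S$. The remaining equation is $K_S\,dA_S=-2\,\nu^*dA_{S^2}$, where $K_S$ is the Gauss curvature and $dA_S$, $dA_{S^2}$ are the area forms. This is a Poisson equation for the conformal factor of $g_S$. It is solvable because the right-hand side has integral $-8\pi d=2\pi\chi(S)$.

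Finally, let $(y,x)$ be a geodesic of $g$. Then $w:=G\dot x\in\R^3$ and $g_S(\dot y,\dot y)+w^TGw$ are constant. Since $G$ is an orthogonal matrix, both $\dot x$ and $\dot y$ are bounded. So the velocity stays in a compact subset of the tangent bundle, and the geodesic is complete.
\end{proof}

\small
\begin{thebibliography}{GSVY}

\bibitem[BMZ]{BMZ} M.~Boucetta, A.~Meliani and A.~Zeghib, \emph{Kundt three-dimensional left invariant spacetimes}, J. Math. Phys. \textbf{63} (2022).

\bibitem[CC]{CC} A.~Candel and L.~Conlon, \emph{Foliations I}, Graduate Studies in Mathematics 23, Amer. Math. Soc., 2000.

\bibitem[Ca]{Ca} Y.~Carri\`ere, \emph{Flots riemanniens}, Ast\'erisque \textbf{116} (1984), 31--52.

\bibitem[CG]{CG} A.~Comtet and G.~W.~Gibbons, \emph{Bogomol'nyi bounds for cosmic strings}, Nuclear Phys. B \textbf{299} (1988), 719--733.

\bibitem[Gh]{Gh} \'E.~Ghys, \emph{Flots d'Anosov dont les feuilletages stables sont diff\'erentiables}, Ann. Sci. \'Ecole Norm. Sup. \textbf{20} (1987), 251--270.

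\bibitem[GSVY]{GSVY} B.~R.~Greene, A.~Shapere, C.~Vafa and S.-T.~Yau, \emph{Stringy cosmic strings and noncompact Calabi--Yau manifolds}, Nuclear Phys. B \textbf{337} (1990), 1--36.

\bibitem[GM]{GM} S.~Gurriaran and E.~Minguzzi, \emph{Surface gravity of compact non-degenerate horizons under the dominant energy condition}, arXiv:2108.04056.

\bibitem[Ha]{Ha} A.~Haefliger, \emph{Structures feuillet\'ees et cohomologie \`a valeur dans un faisceau de groupo\"\i des}, Comment. Math. Helv. \textbf{32} (1958), 248--329.

\bibitem[HK]{HK} R.~Hounnonkpe and S.~Kalivogui, \emph{Fundamental group of compact decent spacetimes with lightlike hypersurface curvature}, arXiv:2608.14187.

\bibitem[L\"a]{La} K.~L\"arz, \emph{Riemannian foliations and the topology of Lorentzian manifolds}, arXiv:1010.2194.

\bibitem[LS]{LS} T.~Leistner and D.~Schliebner, \emph{Completeness of compact Lorentzian manifolds with abelian holonomy}, Math. Ann. \textbf{364} (2016), 1469--1503.

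\bibitem[Ma]{Ma} D.~Maison, \emph{Ehlers--Harrison-type transformations for Jordan's extended theory of gravitation}, Gen. Relativity Gravitation \textbf{10} (1979), 717--723.

\bibitem[MZ]{MZ} L.~Mehidi and A.~Zeghib, \emph{On completeness and dynamics of compact Brinkmann spacetimes}, arXiv:2205.07243.

\bibitem[MI]{MI} V.~Moncrief and J.~Isenberg, \emph{Symmetries of higher dimensional black holes}, Classical Quantum Gravity \textbf{25} (2008), 195015.

\bibitem[Sa]{Sa} R.~Sacksteder, \emph{Foliations and pseudogroups}, Amer. J. Math. \textbf{87} (1965), 79--102.

\bibitem[Sch]{Sch} D.~Schliebner, \emph{On Lorentzian manifolds with highest first Betti number}, arXiv:1311.6723.

\bibitem[St]{St} S.~Sternberg, \emph{Local $C^n$ transformations of the real line}, Duke Math. J. \textbf{24} (1957), 97--102.

\bibitem[Ti]{Ti} D.~Tischler, \emph{On fibering certain foliated manifolds over $S^1$}, Topology \textbf{9} (1970), 153--154.

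\bibitem[Ze]{Ze} A.~Zeghib, \emph{Geodesic foliations in Lorentz $3$-manifolds}, Comment. Math. Helv. \textbf{74} (1999), 1--21.

\end{thebibliography}

\end{document}
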